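# The multiple Askey scheme is complete exactly from nine weights on

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multiple orthogonal polynomials whose norms have closed forms at every multi-index. For nine or more weights, every system with a product formula is a multiple Wilson system or a limit of such systems. This fails for two to eight weights: we construct an eight-parameter family with eight weights, in rational, trigonometric and elliptic versions. For two weights we list all systems with a product formula.

## 1. Introduction

Let $r\ge2$ and $\mathbb N=\{0,1,\dots\}$, and let $\mu_1,\dots,\mu_r$ be linear functionals on $\mathbb C[z]$. For $n\in\mathbb N^r$, let $\tau(n)$ be the determinant with rows
$$\big(\mu_j(z^{m+|n|-1}),\dots,\mu_j(z^m)\big),\qquad 0\le m<n_j,$$
ordered lexicographically in $(j,m)$. Put $\tau(0)=1$. We call $(\mu_j)$ a *system* if $\tau$ never vanishes.

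There is then a unique monic polynomial $P_n$ of degree $|n|$ with $\mu_j(z^mP_n)=0$ for $m<n_j$. Its *norms* are $h_j(n)=\mu_j(z^{n_j}P_n)$. It satisfies the nearest-neighbour recurrences [VA]
$$zP_n=P_{n+e_j}+b_j(n)P_n+\sum_{k=1}^r a_k(n)P_{n-e_k},\tag{1}$$
where $a_k(n)=0$ if $n_k=0$.

### Previous results

Aptekarev, Branquinho and Van Assche [ABV] classified systems of Pearson weights through their Rodrigues operators. Discrete analogues appear in [ACV]. Beckermann, Coussement and Van Assche [BCV] introduced multiple Wilson polynomials, whose weights are Wilson weights with parameters $(a,b,c,t_j)$, and built part of a multiple Askey table from their limits. These have been regarded as the most general classical family; see [NV], which gives their $q$-analogue.

Branquinho, Díaz, Foulquié-Moreno, Mañas and Wolfs [B1, B2] found hypergeometric type I polynomials for the Hahn family and its descendants, for any number of weights. Mañas [M] has recently constructed further Askey-type schemes. These results construct families or classify weights of a prescribed form. To my knowledge, no completeness theorem was known without an assumption on the weights.

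### New results

By the *multiple Askey scheme* we mean the multiple Wilson systems with complex parameters and all systems that are limits of them. Affine changes of $z$ and rescalings of the $\mu_j$ are allowed. Finite families such as Hahn arise from these by truncation.

The $k$-th type I polynomial of index $n+e_k$ has leading coefficient $1/h_k(n)$. Formulas like those of [B1] therefore force the norms to be hypergeometric terms in $n$. This suggests two definitions.

* A system is **rational** if the $a_k$ and the differences $b_i-b_j$ are rational functions of $n$, regular on $\mathbb N^r$.
* A rational system has **product type** if $\tau=e^{Q}\prod G(\ell+c)^{\pm1}$, where no argument in the numerator differs by an integer from one in the denominator. Here $Q$ is quadratic, $G$ is the Barnes function, and the product is finite. Each $\ell$ is a linear form in $n$ with coprime integer coefficients, the first nonzero one positive.

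**Theorem A.** *Let $r\ge9$.*

1. *Every system of product type belongs to the multiple Askey scheme.*
2. *The norms of every rational system are $h_k=R_kh_k^0$. Here the $h_k^0$ are the norms of a system in the scheme, and the $R_k$ are rational functions, regular and nonzero on $\mathbb N^r$.*

*Both statements are false for each $r$ with $2\le r\le8$.*

Factors $R_k$ do occur, for example when multiple Charlier weights are multiplied by $z-1$.

Throughout, put
$$n_0=-|n|,\qquad x_k=n_k+\alpha_k\quad(0\le k\le r),$$
with constants $\alpha_k$. Let $\Delta_j$ be the forward difference in the direction $e_j$.

**Theorem B (eight weights).** *Let $[z]$ be $z$, $\sin\eta z/\sin\eta$ or $\theta_1(\eta z)/\theta_1(\eta)$. Take $\eta,\alpha_1,\dots,\alpha_8$ generic, and put*
$$\alpha_0=-\tfrac12\sum_{l=1}^8\alpha_l,\qquad \phi(z)=\prod_{l=1}^8[z-\alpha_l].$$
*There is a system of eight functionals with*
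$$a_k=\frac{\phi(x_0)\phi(x_k)}{[x_k-x_0-1][x_k-x_0]^2[x_k-x_0+1]}\prod_{l\ne0,k}\frac{[x_0+x_l][x_k+x_l]}{[x_0-x_l][x_k-x_l]},$$
$$b_k=\Delta_k\Big(f(x_0)-\frac{\phi(x_0)}{[2x_0]}\prod_{l=1}^8\frac{[x_0+x_l]}{[x_0-x_l]}\Big).$$
*The function $f$ is the sum of residues given in §3. If $[z]=z$ and $\alpha_1,\dots,\alpha_8\in(\frac12,1)$, the functionals can be taken to be positive measures.*

For $r=2$, let $(k,i,j)$ run over the cyclic permutations of $(0,1,2)$, and put $y_k=x_i-x_j$. Write $M^*(y)=M(y-1)M(y)M(y+1)$. Polynomials $\phi_k$ and $M_k$ are evaluated at $x_k$ and $y_k$ unless another argument is shown.

**Theorem C (two weights).** *Every system of product type with $r=2$ has*
$$a_1=-\frac{\phi_0\phi_1}{M_0M_1M_2M_2^*},\qquad a_2=-\frac{\phi_0\phi_2}{M_0M_1M_2M_1^*},$$
$$b_2-b_1=\frac{\phi_0(x_0-1)M_0(y_0)}{M_1(y_1+1)M_1(y_1+2)M_2(y_2-1)M_2(y_2-2)}.$$
*Here $\alpha_0+\alpha_1+\alpha_2=0$, $\phi_1(\alpha_1)=\phi_2(\alpha_2)=0$, and one of the following holds. Dots denote arbitrary lower terms, and displayed coefficients may vanish.*

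* **I.** *All $M_k=1$, and $\phi_k=Az^3+B_kz^2+\cdots$ with $B_0+B_1+B_2=0$.*
* **II.** *For one $k$, $M_k=y$ and $M_i=M_j=1$. Also $\phi_i=-\phi_j=Az^6+Bz^5+\cdots$ and $\phi_k=Az^3-Bz^2+\cdots$.*
* **III.** *All $M_k=y$, and $\phi_0=\phi_1=\phi_2=Az^9+Bz^7+\cdots$.*
* **IV.** *$M_0=M_1=M_2$ equals $y^3+py+q$ or $y+q$, and all $\phi_k=Az(9z^2-1)$.*

*Conversely, such data define a system of product type whenever, on $\mathbb N^2$, the $M_k^*$ do not vanish and $\phi_k\ne0$ for $n_k\neq0$.*

Multiple Wilson is the case of degree five in family III.

For one weight, related recurrences occur in the elliptic Racah polynomials [DG] and in the continued fractions of Dixon's functions [CF].

The new families have explicit recurrences and norms. I do not claim closed forms for their weights, or hypergeometric series for their polynomials. Mixed-type systems, and families that are explicit only near the diagonal, are outside the scope of the classification.

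## 2. The lattice equations

Put $e_0=0$. For $0\le i,j\le r$, the vector $e_i-e_j$ raises $n_i$, lowers $n_j$, and fixes the other coordinates among $n_0,\dots,n_r$. An *edge* joins two points of $\mathbb N^r$ that differ by such a vector. A function is *additive* if it has the form $\sum_{k=0}^rf_k(n_k)$.

Set $\tau=0$ outside $\mathbb N^r$. For distinct $i,j,k$, let $v=(e_i-e_j)/2$ and $v'=e_k-(e_i+e_j)/2$. Define
$$\delta_{ij}F(n)=F(n+v)-F(n-v),\qquad A_{ij}(n)=\frac{\tau(n+2v)\tau(n-2v)}{\tau(n)^2},$$
$$E_{k;ij}(n)=\operatorname{sgn}\big((i-j)(k-i)(k-j)\big)\frac{\tau(n+v')\tau(n-v')}{\tau(n+v)\tau(n-v)}.$$
Thus $E_{k;ij}$ is defined at midpoints of edges.

The next proposition is a symmetric form of the compatibility conditions of [VA]. For $r=2$, their sufficiency is proved in [ADV].

**Proposition 1.** *A nowhere vanishing function $\tau$ on $\mathbb N^r$ with $\tau(0)=1$ is the determinant of a system if and only if there are functions $s_0,\dots,s_r$ with additive sum such that*
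$$\delta_{ij}s_k=E_{k;ij}\quad\text{on all edges.}\tag{2}$$
*The system is unique up to translation of $z$.*

*Proof.* For $i,j,k\ge1$ put
$$h_j=(-1)^{n_1+\dots+n_j}\frac{\tau(n+e_j)}{\tau(n)},\qquad u_{ij}=\frac{h_i(n+e_j)}{h_i(n)},\qquad a_k=\frac{h_k(n)}{h_k(n-e_k)}=-A_{k0}.$$
The equations (2) that involve the index $0$ read
$$\Delta_js_0-\Delta_is_0=u_{ij},\qquad \Delta_is_k=\frac{a_k(n+e_i)}{u_{ki}(n)}=\frac{a_k(n)}{u_{ki}(n-e_k)},\tag{3}$$
with $\Delta_is_k=0$ when $n_k=0$. The other equations follow by subtraction, using $u_{kj}-u_{ki}=u_{ij}$.

*Necessity.* For a system, $h_j$ and $a_k$ have their earlier meanings, $u_{ij}=b_i-b_j$, and
$$P_{n+e_j}-P_{n+e_i}=u_{ij}P_n.\tag{4}$$
Let $s_0$ be the coefficient of $z^{|n|-1}$ in $P_n$. Let $s_k=\mu_k(z^{n_k}P_{n-e_k})/h_k(n-e_k)$, with $s_k=0$ if $n_k=0$. Comparing coefficients in (4) gives the first equation of (3). Applying $\mu_k(z^{n_k}\,\cdot)$ to (4) at $n-e_k$ gives the second.

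By Cramer's rule, $s_k$ is the derivative of $\log\tau$ under the formal deformation $\mu_k\mapsto e^{tz}\mu_k$. If all the functionals are deformed together, differentiation by columns gives $-s_0$. Hence $\sum s_k=0$.

*Sufficiency.* Subtract a function of $n_k$ from each $s_k$, so that $\sum s_k=0$ and $s_k=0$ on $n_k=0$ for $k\ge1$. Put $b_j=-\Delta_js_0$. The only remaining freedom adds a common constant to the $b_j$.

For $k\ge1$, (3) gives
$$u_{ji}\Delta_i\Delta_js_k=a_k(n+e_j)-a_k(n+e_i).$$
This is immediate for $k\in\{i,j\}$. Otherwise write $u_{ji}=u_{ki}-u_{kj}$, and note that $u_{ki}(n)\Delta_is_k(n+e_j)$ is symmetric in $i,j$.

Define $P_n$ inductively by (1). By (3) and (4), the two resulting expressions for $P_{n+e_i+e_j}$ differ by
$$\Big(u_{ji}\Delta_i\Delta_js_0+\sum_{k\ge1}\big(a_k(n+e_j)-a_k(n+e_i)\big)\Big)P_n=0.$$
So the definition is consistent.

Define $\mu_j$ by $\mu_j(P_{me_j})=h_j(0)\delta_{m0}$. Relation (4) gives $\mu_j(P_n)=0$ whenever $n_j\ge1$. Then (1) gives all the orthogonality relations. By (1) and (4), $\mu_j(z^{n_j}P_n)$ has the same shift quotients as $h_j$, so it equals $h_j$. By induction, the determinant is $\tau$. ∎

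We use three consequences. First, the sum of (2) around a triangle vanishes. This is Hirota's equation
$$T_{ij|km}\pm T_{ik|jm}\pm T_{im|jk}=0,\qquad T_{ij|km}=\tau(n+e_i+e_j)\tau(n+e_k+e_m).\tag{5}$$
Second, for distinct indices,
$$\sum_m\delta_{ij}\delta_{jk}\delta_{ki}s_m=0,\qquad \sum_m\delta_{ij}\delta_{kl}s_m=0.\tag{6}$$
By (2), every term here is a difference of some $E$, so these are equations for $\tau$.

Third, the product of the $E$'s on two sides of a triangle is, up to orientation, an $A$ at their common vertex. Hence
$$E_{k;ij}\big(\delta_{ki}E_{i;jk}+\delta_{jk}E_{j;ki}\big)=-\delta_{ij}(A_{ik}+A_{jk}).\tag{7}$$

## 3. Proof of Theorem B

Write $[u\pm v]=[u+v][u-v]$. By generic we mean that $[\alpha_i\pm\alpha_j+m]$ and $[2\alpha_i+m]$ are nonzero for all $i\ne j$ and $m\in\mathbb Z$, and that $[m]\ne0$ for $m\neq0$.

On the arithmetic progressions that occur, choose nowhere vanishing solutions of
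$$\frac{g(z+1)g(z-1)}{g(z)^2}=[z],\qquad \frac{F_k(z+1)F_k(z-1)}{F_k(z)^2}=(-1)^{k+1}\phi(z).$$
With $C$ chosen so that $\tau(0)=1$, put
$$\tau=C\prod_{k=0}^8F_k(x_k)\prod_{0\le i<j\le8}\frac{g(x_i+x_j)}{g(x_i-x_j)},\qquad s_k=\frac{\phi(x_k)}{[2x_k]}\prod_{l\ne k}\frac{[x_k+x_l]}{[x_k-x_l]}.$$

Apply the Weierstrass identity
$$[a\pm u][b\pm v]-[b\pm u][a\pm v]=[a\pm b][u\pm v]$$
with $a=x_k+\frac12$, $b=x_k-\frac12$, $u=x_i$ and $v=x_j$. It gives
$$\delta_{ij}s_k=\frac{\phi(x_k)[x_i\pm x_j]}{[x_k-x_i\pm\frac12][x_k-x_j\pm\frac12]}\prod_{l\ne i,j,k}\frac{[x_k+x_l]}{[x_k-x_l]}.$$
Computing factor by factor from $\tau$ gives the same expression for $E_{k;ij}$. The sign in the definition of $F_k$ compensates for the ordering $i<j$. The expression vanishes when $n_k=0$ and $k\ge1$, as required.

It remains to prove additivity. The $s_k$ are the residues at $z=x_k$ of
$$\Phi(z)=[0]'\,\frac{\phi(z)}{[2z]^2}\,\Pi(z),\qquad \Pi(z)=\prod_{l=0}^8\frac{[z+x_l]}{[z-x_l]}.$$
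The other poles are double poles at the points $\omega$ with $[2\omega]=0$.

By quasi-periodicity, $[\omega+x]/[\omega-x]$ is the exponential of an affine function of $x$. Since $\sum x_l$ is constant, $\Pi(\omega)$ does not depend on $n$. Also, $\Pi'(\omega)/\Pi(\omega)$ is a sum of values of one function at the $x_l$. Therefore
$$\operatorname{Res}_\omega\Phi=\text{const}-\sum_lf_\omega(x_l)$$
for a function $f_\omega$ of one variable. We now apply the residue theorem in each case.

* In the elliptic case, the relation $2\sum_{l=0}^8x_l=\sum_{l=1}^8\alpha_l$ makes $\Phi$ elliptic. Its residues sum to zero.
* In the trigonometric case, $\Phi$ is periodic. Its limits at the two ends of a period strip do not depend on $n$.
* In the rational case, $\log(z^{-8}\phi\Pi)=\sum_{m\ge2}c_mz^{-m}$. Here $c_m$ is constant for even $m$ and equals $\text{const}+\frac2m\sum x_l^m$ for odd $m$. Every partition of $7$ into parts $\ge2$ has exactly one odd part. So the residue at infinity also has the form $\text{const}-\sum_l f_\infty(x_l)$.

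In each case $\sum s_k=\text{const}+\sum f(x_k)$, where $f=\sum_\omega f_\omega$. The sum is taken modulo periods and includes $\omega=\infty$ in the rational case. Proposition 1 and (3) now give the system and its coefficients.

For $[z]=z$ we have
$$a_k(me_k)=\frac{m(x_0-\alpha_k)\prod_{l\ne0,k}(x_0+\alpha_l)(x_k+\alpha_l)}{(x_k-x_0)^2((x_k-x_0)^2-1)}\sim\frac{m^{12}}{16}.\tag{8}$$
If $\alpha_1,\dots,\alpha_8\in(\frac12,1)$ and $m\ge1$, exactly eight factors are negative. So $a_k(me_k)>0$. The $b_k$ are real, and Favard's theorem gives positive measures. ∎

This also proves the last assertion of Theorem A. For $[z]=z$, the first $r\le8$ of these functionals form a system of product type. In the scheme, $a_k(me_k)$ is a pointwise limit of rational functions of degree at most $8$, so it is $O(m^8)$. A rational factor in $h_k$ does not change the growth of $a_k$. Thus (8) contradicts both statements of Theorem A.

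## 4. The classical models

Assume $\sum x_k=0$. Let $B\subset\{0,\dots,r\}$ omit at most one index, called $o$. For polynomials $\phi$ and $\psi$ put
$$s_k^0=\frac{\phi(x_k)}{\prod_{i\in B\setminus k}(x_k-x_i)}\quad(k\in B),\qquad s^0_o=\tfrac12\psi(x_o)\sum_{i\in B}x_i^2.\tag{9}$$
For distinct $t_1,\dots,t_r$ and polynomials $\psi,\phi_k$, consider also
$$s_0^0=-\psi(|n|)\sum_{i\ge1}t_in_i,\qquad s_k^0=\phi_k(n_k)\sum_{i\ne0,k}\frac{n_i}{t_k-t_i}.\tag{10}$$

**Lemma 2.** *The sum $\sum s_k^0$ is a polynomial. For (9), it is additive exactly in these cases:*

| | $r=2$ | $r\ge4$ |
|---|---|---|
| no index omitted | $\phi=Az^9+A'z^7+\cdots$ | $\deg\phi\le r+3$ |
| one index omitted | $\phi=Az^6+A'z^5+\cdots$, $\psi=Az^3-A'z^2+\cdots$ | $\phi=Az^{r+2}+\cdots$, $\psi=Az+\cdots$ |

*For (10) with $r\ge4$, it is additive exactly when $\psi$ and all $\phi_k$ have degree at most one and $\phi_k'=V(t_k)$ for some $V(t)=\psi't^2+v_1t+v_0$.*

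*Proof.* An additive polynomial is a sum of polynomials in single variables, as one sees by applying $\Delta_1\Delta_2$. So we may treat each homogeneous component separately.

Let $\mathsf h_d,\mathsf p_d,\mathsf e_d$ be the complete, power-sum and elementary symmetric polynomials in $(x_i)_{i\in B}$. The monomial $z^{d+|B|-1}$ in $\phi$ contributes $\mathsf h_d$ to the sum. The generating functions give
$$\mathsf h_d=\sum_\pi c_\pi\mathsf e_\pi,\qquad \mathsf p_d=\sum_\pi\frac d{\operatorname{length}\pi}\,c_\pi\mathsf e_\pi,\qquad c_\pi\ne0,$$
where $\pi$ runs over the partitions of $d$ with parts at most $|B|$.

If no index is omitted, then $\mathsf e_1=0$. By symmetry, $\mathsf h_d$ is additive exactly when it is a multiple of $\mathsf p_d$. This means that all $\pi$ without a part $1$ have the same length. For $r=2$ this gives $d\le5$ or $d=7$. For $r\ge4$ it gives $d\le3$.

If $o$ is omitted, work modulo $\mathsf p_d$ and $\mathsf e_1^d$. Then $s_o^0\equiv-\psi(-\mathsf e_1)\mathsf e_2$. For $\mathsf h_d$ to occur, all $\pi$ other than $1^d$ and $21^{d-2}$ must have the same length. This gives $d\le5$ for $r=2$, and $d\le3$ for $r\ge4$. For $r=2$ and $d=4,5$, and for $r\ge4$ and $d=3$, one has $\mathsf h_d\equiv-\mathsf e_1^{d-2}\mathsf e_2$. For smaller $d$, both polynomials are additive. In all other degrees, $\mathsf e_1^{d-2}\mathsf e_2$ is not additive. This gives the second row.

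For (10), the mixed derivative of the sum in $n_i$ and $n_j$ is
$$\frac{\phi_i'(n_i)-\phi_j'(n_j)}{t_i-t_j}-(t_i+t_j)\psi'-\psi''\sum t_ln_l.$$
Additivity means that this is one function of $|n|$ for all $i\ne j$. Varying two other coordinates gives $\psi''=0$, and then the stated conditions. ∎

**Lemma 3.** *Let $r\ge4$. Suppose a system has $E_{k;ij}=\delta_{ij}s_k^0$ for one of these additive models, with $s_k^0=0$ on $n_k=0$ for $k\ge1$. Then it belongs to the multiple Askey scheme.*

*Proof.* First take (9) with no index omitted and $\deg\phi=r+3$. After scaling the variable and translating all the $x_k$ together, we may assume
$$\phi=(z+a)(z+b)(z+c)\prod_{j\ge1}(z-\alpha_j),\qquad \alpha_0=1-a-b-c.$$
The residue at infinity of $\phi(z)/\prod(z-x_k)$ gives $\sum s_k^0=\text{const}+\frac16\sum x_k(x_k+1)(2x_k+1)$.

Put $t=\alpha_j+1$, $\sigma=a+b+c+t$ and $U=(m+t+a-1)(m+t+b-1)(m+t+c-1)$. By Proposition 1, after one common translation, the zeros of $P_{me_j}$ sum to
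$$\frac{mU}{2m+\sigma-2}-\sum_{i=0}^{m-1}(t+i)^2.$$
By (3),
$$a_j(me_j)=\frac{m(m+\sigma-2)\,U\,(m+a+b-1)(m+a+c-1)(m+b+c-1)}{(2m+\sigma-3)(2m+\sigma-2)^2(2m+\sigma-1)}.$$
These are the formulas for Wilson polynomials with parameters $(a,b,c,t)$ [KLS, §9.1].

Convergence of the $E$'s gives convergence of suitably normalized systems. So the cases of lower degree are limits of this one.

To omit $o$, replace $x_o$ by $x_o+L$ and $\phi$ by $(z-L-\gamma)\phi$, and let $L\to\infty$. This gives $\psi=A(z-\gamma)$. Constant $\psi$ is a further limit.

Finally, (10) is the limit as $L\to\infty$ of (9) with $o=0$, $\alpha_j=Lt_j$ and $\phi=LV(z/L)\prod_{j\ge1}(z-\alpha_j)$, where $\psi(x_0)$ is replaced by $-\psi(|n|)/L$. ∎

## 5. The factors of a rational determinant

Consider a rational system. The quotients
$$\tau[u,v]=\frac{\tau(n)\tau(n+u+v)}{\tau(n+u)\tau(n+v)}\qquad(u,v\in\mathbb Z^r)$$
are rational functions. By Zariski density, (5)–(7) become identities of rational functions.

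Put $g(z)=G(z+1)$, so that $g(z+1)g(z-1)/g(z)^2=z$. The $\tau[u,v]$ are the corresponding quotients of a meromorphic function
$$\Theta\,e^Q\prod g(\ell+c)^{\pm1},\tag{11}$$
where $\Theta$ is rational and has no factor $\ell+c$ with $\ell$ integral.

This follows from the Ore–Sato argument (see [AP]), which we recall. Fix an irreducible polynomial with stabilizer $S\subset\mathbb Z^r$. The group $\mathbb Z^r/S$ is torsion-free. Record the exponents of the translates of this polynomial in $\tau[u,v]$ as an element $m(u,v)$ of the Laurent ring $\mathbb Z[\mathbb Z^r/S]$.

The expression $(q^{u'}-1)m(u,v)$ is symmetric in $u,v,u'$. Hence $m(u,v)=\vartheta\,(q^u-1)(q^v-1)$ for a single fraction $\vartheta$. If $\mathbb Z^r/S$ has rank at least two, coprimality shows that $\vartheta$ is a Laurent polynomial, which gives a factor of $\Theta$. If the rank is one, the polynomial is some $\ell+c$, and we get factors $g$.

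From now on $\tau$ denotes (11).

### Terminology

Write $\ell=\sum_{i=0}^r\lambda_in_i$. The $\lambda_i$ are defined up to a common additive constant. Up to sign, we call the direction $\ell$:

* a *coordinate* if it is $n_k$;
* a *mirror* if it is $n_i-n_j$;
* a *split* if it is $n_I=\sum_{i\in I}n_i$, where $I$ and its complement both have at least two elements.

A *class* consists of the factors $g(\ell+c+t)^{w_t}$ with $t\in\mathbb Z$. Put $w(q)=\sum w_tq^t$, and call $w(1)$ its *multiplicity*. The class contributes factors $\ell+c+t$ to $E_{k;ij}$ and $A_{ik}$. Their exponents have the respective generating functions
$$w\,\langle\lambda_i-\lambda_k\rangle\langle\lambda_j-\lambda_k\rangle\quad\text{and}\quad w\,\langle\lambda_i-\lambda_k\rangle^2,\qquad \langle m\rangle=\frac{q^{m/2}-q^{-m/2}}{q^{1/2}-q^{-1/2}}.\tag{12}$$
Half-integer shifts arise only because $E$ is evaluated at midpoints.

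The *top form* of a rational function is the quotient of the leading homogeneous parts of its numerator and denominator. It is multiplicative and invariant under shifts. So $\Theta$ does not affect the top forms of the $E$'s and $A$'s.

A *face* is a triple of indices containing $0$. Setting the other coordinates to zero gives a rational system with two weights. Its $E$'s are obtained by restricting the linear factors and replacing $\Theta$ by its first nonzero Laurent coefficient in a generic transverse direction.

**Lemma 4.** *Suppose $r\ge9$, or suppose $r=2$ and the system has product type. Then (11) can be chosen with the following properties.*

* *Only coordinates and splits occur in the numerator of the product, and only mirrors occur in its denominator.*
* *$\Theta$ has no factor in these directions, and $\Theta=1$ for product type.*
* *$A_{ik}+A_{jk}$ has no pole on any hyperplane $n_i-n_j=\mathrm{const}$.*

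*Proof.* Fix a class. In this proof, "pole" means a pole belonging to that class. We use three facts.

(a) If $\lambda_i\ne\lambda_j$ and $F$ has a pole, then so does $\delta_{ij}F$. Indeed, an extreme pole cannot cancel.

(b) If $\lambda_k=\lambda_{k'}$ for some $k'\ne k$, then no $E_{k;ij}$ has a pole. For $E_{k;ik'}$ this is (12). The general case follows by summing around a triangle.

(c) Suppose $\lambda_i\ne\lambda_j,\lambda_k$, and all terms with $m\ne i$ in the first equation (6) are free of poles. Then $E_{i;jk}$ has no pole, by (a).

*Coordinates and splits.* Here (b), (c) and (12) show that all $w_t\ge0$.

*Directions $\ell=pn_i-p'n_j$ with $p,p'>0$.* For $k\neq i,j$, no $E$ with first index $k$ has a pole. If $r\ge9$, this is (b). If $r=2$, the $w_t$ have one sign. A positive sign would give poles to $E_{k;ij}$ alone, contradicting (c). So the sign is negative, and (12) proves the claim. In both cases, (12) shows that the leading coefficient of $w$ is negative.

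By (6) and (a), the bracket in (7) has no pole. By (7) and (a), neither does $A_{ik}+A_{jk}$. By (12), the extreme poles of these two terms lie at $t=\deg w+p-1$ and $t=\deg w+p'-1$. Hence $p=p'=1$. Since $E_{k;ij}$ has no pole, all $w_t\le0$. This finishes the case $r=2$.

*All other directions.* Now $\lambda$ takes at least three values, and there are distinct indices with $\lambda_i\le\lambda_j<\lambda_k\le\lambda_m$.

We use the Laurent property of the octahedron recurrence (5), due to Fomin and Zelevinsky [FZ], in the form of Speyer's Main Theorem [S]. Consider a coset of the lattice generated by the differences of $e_i,e_j,e_k,e_m$. The theorem says that every value of $\tau$ on it is a Laurent polynomial in the values on any slab
$$t\le\ell<t+\lambda_k+\lambda_m-\lambda_i-\lambda_j.$$
These Laurent polynomials are homogeneous of degree one.

Let $\nu(t)$ be the order of $\tau$ along $\ell+c=t$. It is zero for $t\gg0$ and equals $-w(1)t+\nu_0$ for $t\ll0$. A slab far to the right gives $\nu\ge0$, so $w(1)\ge0$. If $w(1)=0$, a slab far to the left gives $\nu_0\le0$. Then $\nu$ has finite support, and we absorb the class into $\Theta$. This does not happen for product type.

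Suppose a class of positive multiplicity remains. By (12) and (b), no intermediate value of $\lambda$ is repeated.

Suppose $\lambda_k<\lambda_i<\lambda_j<\lambda_m$. Then the top forms of $E_{k;ij}$, $E_{k;jm}$ and $E_{k;mi}$ contain three different powers of $\ell$. Those of highest degree cannot sum to zero, contrary to (5). So $\lambda$ takes exactly three values, and the middle one occurs at a single index $i$. By (12), $E_{i;jk}$ has a pole whenever $\lambda_j$ and $\lambda_k$ are the two extreme values.

If both extreme values are repeated, this contradicts (b) and (c). Otherwise $\pm\ell=pn_i+p'n_j$ with $0<p<p'$. If $p'=2p$, then $E_{j;ki}$ and $E_{k;ij}$ have the same exponents (12), and (b) and (c) again give a contradiction. So $p'\ne2p$.

Restrict to a face $\{i,j,k\}$. Every direction that restricts to a nonzero multiple of $\ell$ is of this last kind and has positive multiplicity. Take coordinates $(\xi,\ell)$ on the face, and order monomials lexicographically with $\xi$ first. Leading monomials are invariant under shifts. So those of the three $E$'s contain $\ell$ to the powers
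$$Wpp',\qquad -Wp(p'-p),\qquad Wp'(p'-p)$$
for some integer $W>0$. These powers are distinct, and none is $0$ or $1$. The two differences in (6) lower each of them by exactly two. The three terms of (6) then have different leading monomials, which is impossible. ∎

Let $\phi_I$ be the product of the arguments $\ell+c$ in the direction $n_I$, and write $\phi_k=\phi_{\{k\}}$. Let $M_{ij}$ be the corresponding product for $n_i-n_j$. Put $M^\circ(y)=M(y-\frac12)M(y+\frac12)$. Up to constants and the contribution of $\Theta$,
$$E_{k;ij}=\frac{M_{ij}\prod_{I\ni k,\ I\not\ni i,j}\phi_I}{M_{ki}^\circ M_{kj}^\circ\prod_{l\ne i,j,k}M_{kl}},\qquad A_{ik}=\frac{\prod_{I\ni i,\ I\not\ni k}\phi_I}{M_{ik}M_{ik}^*\prod_{l\ne i,k}M_{il}M_{kl}}.\tag{13}$$
For $k\ge1$, the function $a_k=-A_{k0}$ vanishes on $n_k=0$. Hence so does $\phi_k$.

## 6. Proof of Theorem C

Let $(k,i,j)$ be cyclic. Write $E_k=E_{k;ij}$ and $M_k=M_{ij}$. Take $M_k$ monic in $y_k$, and absorb the constants into $\phi_k$. Then
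$$E_k=\frac{\phi_kM_k}{M_i^\circ M_j^\circ},\qquad A_{ik}=\frac{\phi_i\phi_k}{M_0M_1M_2M_j^*}.$$
This gives the stated shape of the coefficients. We are still free to choose the $\alpha_k$, subject to $\sum\alpha_k=0$.

Put $d_k=\deg\phi_k$ and $\kappa_k=\deg M_k$. Since $d_1,d_2\ge1$, at most one $d_k$ is zero.

### Two pole conditions

By Lemma 4, $M_k$ divides $\phi_iM_i^*+\phi_jM_j^*$. With $x_i=t$ and $y_k=\rho$, this reads
$$\phi_i(t)M_i^*(3t-2\rho)\equiv-\phi_j(t-\rho)M_j^*(\rho-3t)\pmod{M_k(\rho)}.\tag{14}$$

Next, assume (14), and let $\rho$ be a simple root of $M_k$ that differs from no other root by an integer. Let $R^\pm(x_i)$ be the residues of $E_i$ at $y_k=\rho\pm\frac12$, and put $R=R^++R^-$.

The bracket in (7) is regular at $y_k=\rho\pm1$. So the corresponding residues of $E_j$ are $-R^\pm(x_j+\rho)$. The residue of the bracket at $y_k=\rho$ is therefore $R(x_i-\frac12)-R(x_i+\frac12)$. Thus
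$$\text{the left side of (6) has no pole in this class}\iff R\text{ is constant}.\tag{15}$$

### Necessity

Summing over roots with multiplicity, define the power series
$$F_k(\xi)=\frac{\sum_{\phi_k(\gamma)=0}e^{3\gamma\xi}}{1+2\cosh\xi},\qquad m_k(\xi)=\sum_{M_k(\rho)=0}e^{\rho\xi}.$$
A bar denotes the substitution $\xi\mapsto-\xi$.

Both sides of (14) have constant leading coefficients in $t$. So the power sums of their roots agree modulo $M_k(\rho)$. In exponential generating form, this says that
$$\prod_{M_k(\rho)=0}(X-e^{\rho\xi})\quad\text{divides}\quad F_jX^3-m_iX^2+\bar m_jX-F_i.\tag{16}$$
The right side is nonzero, so $\kappa_k\le3$.

Set $\xi=0$ in (16). If $\kappa_k\ge1$, we get $d_i+3\kappa_i=d_j+3\kappa_j$. If $\kappa_k\ge2$, we also get $d_i=2\kappa_j-\kappa_i$ and $d_j=2\kappa_i-\kappa_j$.

If all $\kappa_k$ equal some $\kappa>0$, then (14) relates the leading coefficients $c_k$ of the $\phi_k$ by $c_i=(-1)^{\kappa+1}c_j$. Going around the cycle shows that $\kappa$ is odd and that the $c_k$ are equal.

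*Case 1: some $\kappa_k\ge2$.* The degrees $d_i,d_j$ are nonnegative and not both zero, so $\kappa_i,\kappa_j\ge1$. Hence $2\kappa_i+2\kappa_j=d_k+3\kappa_k\ge6$, and we may assume $\kappa_i\ge2$. The relations for $i$ give $\kappa_i=\kappa_k$ and $d_i=d_k=2\kappa_j-\kappa_i$. This number is positive, so $\kappa_j\ge2$. Thus all the $\kappa$'s are equal, and they equal $3$. All the $d$'s then equal $3$ as well.

Comparing coefficients in (16) gives, cyclically,
$$m_i=F_jm_k,\qquad \bar m_j=F_i\bar m_k,\qquad F_i=F_j\,e^{\xi\sum\rho},$$
where the sum is over the roots of $M_k$. The first two relations imply $F_i\bar F_i=1$ and $F_0F_1F_2=1$.

The identity $F_i\bar F_i=1$ says that the three numbers $3\gamma$ have the same differences as $-1,0,1$. So $F_k=e^{g_k\xi}$ with $\sum g_k=0$. Choose the $\alpha_k$ so that all $F_k=1$. Then the $M_k$ coincide and their roots sum to zero. This is family IV.

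*Case 2: all $\kappa_k=1$.* Choose the $\alpha_k$ so that the $M_k$ have a common root $\rho$. Then (16) reads $F_i-1=e^{3\rho\xi}(F_j-1)$. If $\rho\ne0$, going around the cycle gives $F_k=1$, which is family IV. If $\rho=0$, the $\phi_k$ coincide. This is model (9), and Lemma 2 gives family III.

*Case 3: $\kappa_k=0$ and $\kappa_i=\kappa_j=1$.* Arrange that $M_i=M_j=y$. Then
$$E_i=\frac{\phi_i(x_i)(-3x_i-2y_j)}{y_j^2-\frac14}$$
has residue sum $-2\phi_i$. By (15), $\phi_i$ is constant. Likewise $\phi_j$ is constant, which is impossible.

*Case 4: $\kappa_k=1$ and $\kappa_i=\kappa_j=0$.* Arrange that $M_k=y$. Then (14) gives $\phi_i=-\phi_j$. This is model (9) with $o=k$, and Lemma 2 gives family II.

*Case 5: all $\kappa_k=0$.* Equation (6) reads
$$\sum_k\big(\phi_k(x_k+1)-2\phi_k(x_k)+\phi_k(x_k-1)\big)=0.$$
The polynomials $x_0^d,x_1^d,x_2^d$ are linearly independent for $d\ge2$. So the solutions are exactly family I.

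### Sufficiency

Families I–III satisfy (6) by Case 5 and Lemma 2.

For family IV, take a generic cubic $M$, and normalize $\phi_i=w^3-w$ with $w=3x_i$. Let $\rho$ be a root of $M$. Since the roots sum to zero,
$$wM(w-2\rho)=-(w-3\rho)M(\rho-w).$$
Multiplying this identity at $w-1$, $w$ and $w+1$ gives (14).

Write $M(\rho+s)=sN(s)$, so that $N(s)=s^2+3\rho s+N(0)$. The same identity gives
$$R^\pm=\pm\frac{(w\pm1)(w\mp1-3\rho)}{N(0)N(\pm1)N(-w)}=\pm\frac1{N(0)}\Big(\frac1{N(\pm1)}-\frac1{N(-w)}\Big).$$
So $R$ is constant. By (15), the left side of (6) is a polynomial. It has negative degree, so it vanishes. Equation (6) is homogeneous in $M$. By continuity it holds for every nonzero $M=\epsilon y^3+py+q$, including $\epsilon=0$.

Under the nonvanishing hypotheses, the Barnes product with these $E_k$ is finite and nonzero on $\mathbb N^2$. Summing along lattice lines gives functions $s_k$ satisfying (2). Equation (6) says that $\Delta_1\Delta_2\sum s_k$ depends only on $|n|$, so $\sum s_k$ is additive. Proposition 1 finishes the proof. ∎

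## 7. Proof of Theorem A

Let $r\ge9$, and use (13). We say that a split $I$ *occurs* if $\deg\phi_I>0$.

### Step 1. Mirrors are symmetries

Suppose $M_{ij}$ vanishes on $n_i-n_j=\rho$. Both $A_{ik}$ and $A_{jk}$ have a pole there, but their sum does not. So $A_{ik}/A_{jk}=-1$ on this hyperplane. By (13), on the hyperplane,
$$C\,\frac{R(n+u)}{R(n)}\,\frac{M_{jk}^*}{M_{ik}^*}\prod_{l\ne i,j,k}\frac{M_{jl}}{M_{il}}\prod_{K\not\ni i,j,k}\frac{\phi_{K\cup i}}{\phi_{K\cup j}}=-1.\tag{17}$$
Here $u=e_i+e_j-2e_k$, and the nonzero rational function $R$ comes from $\Theta$.

The forms $n_{K\cup i}$ and $n_i-n_l$ are pairwise non-parallel on the hyperplane. The quotient $R(n+u)/R(n)$ has total order zero along each $u$-orbit of hyperplanes. Letting $k$ vary, we conclude that $\phi_{K\cup i}$ and $\phi_{K\cup j}$ have the same roots there modulo $\mathbb Z$. The same holds for $M_{il}$ and $M_{jl}$. If $\Theta=1$, the roots agree exactly.

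Consequently, "$i=j$ or $\deg M_{ij}>0$" is an equivalence relation. Call its classes *blocks*. The degrees of all the $\phi_I$ and $M_{ij}$ are invariant under permutations within blocks. Equation (17) also shows that
$$\text{the top form of }A_{ik}/A_{jk}\text{ equals }-1\text{ on }n_i=n_j\tag{18}$$
whenever $i$ and $j$ lie in one block.

### Step 2. Mirrors are simple

After removal of a common factor, the top forms of the terms in (5) are constant multiples of
$$H_{ij|km}=(n_i-n_j)^{\deg M_{ij}}(n_k-n_m)^{\deg M_{km}}\prod_{I\ni i,j,\ I\not\ni k,m}n_I^{\deg\phi_I}$$
and its two analogues. These three polynomials are pairwise coprime. So they have the same degree and satisfy a linear relation with nonzero coefficients.

Suppose $\deg M_{ij}\ge2$. Then $H_{ik|jm}/H_{jk|im}$ is constant modulo $(n_i-n_j)^2$. Interchanging $n_i$ and $n_j$ exchanges its numerator and denominator. So the logarithmic derivative of $H_{ik|jm}$ along $e_i-e_j$ vanishes on $n_i=n_j$.

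Each distinct linear factor would contribute a different pole to that derivative. Hence $H_{ik|jm}$ is constant, contradicting the equality of degrees. Thus $\deg M_{ij}\le1$.

By Step 1, we can choose the $\alpha_k$ so that, within each block $B$:

* $M_{ij}$ is $x_i-x_j$ plus an integer, up to sign;
* the $\phi_k$, as polynomials in $x_k$, have the same roots modulo $\mathbb Z$.

These roots include the $\alpha_l$ with $l\in B\setminus\{0\}$. They are distinct modulo $\mathbb Z$, since otherwise some $a_l$ would have a pole on $\mathbb N^r$. Therefore
$$\deg\phi_k\ge|B\setminus\{0\}|\qquad(k\in B).\tag{19}$$

### Step 3. An occurring split has a side of size two

Let $I$ occur, with complement $J$. Take distinct $i,j\in I$ and distinct $k,m\in J$. On $n_I=0$, the nonconstant polynomials $H_{ik|jm}$ and $H_{im|jk}$ are proportional.

For a linear factor with coefficients $\lambda$, the ratio $(\lambda_i-\lambda_j)/(\lambda_k-\lambda_m)$ depends only on its direction in this hyperplane. It equals $1$ for the splits in $H_{ik|jm}$ and the mirrors in $H_{im|jk}$. It equals $-1$ for the other factors. So splits can be matched only with mirrors. This has two consequences.

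(i) One of $i,j$ shares a block with one of $k,m$.

(ii) If an occurring split $K$ contains $i,k$ but not $j,m$, then $n_K$ is proportional to $n_i-n_m$ or $n_k-n_j$ on $n_I=0$.

Suppose $|I|,|J|\ge3$. Applying (i) twice gives disjoint pairs $\{j,k\}$ and $\{j',k'\}$, each within a block, with $j,j'\in I$ and $k,k'\in J$. By Step 1, the split $K=(I\setminus\{j,j'\})\cup\{k,k'\}$ occurs.

On $n_I=0$ we have $n_K=n_k+n_{k'}-n_j-n_{j'}$. By (ii), this forces $|I|=|J|=3$. That is impossible, since there are at least ten indices.

### Step 4. A bound on each face

We use the following comparison. Suppose the $E_{k;ij}$ have the same top forms as the $\delta_{ij}s_k^0$ of a model in §4, and let $D=\max\deg s_k^0$. Take the terms of highest degree in (6). They show that the degree $D$ component of $\sum s_k^0$ is annihilated by the corresponding products of directional derivatives. Hence that component is additive.

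Let $\mathcal F$ be a face, and let $m\in\mathcal F$ lie in the block $B$. Let $d_m$ be the exponent of $n_m$ in the top form of $E_m$ on $\mathcal F$.

If two indices of $\mathcal F$ share a block, then (13) and (18) show that the top forms on the face are those of model (9) with $r=2$. The comparison and Lemma 2 give $d_m\le3|B\cap\mathcal F|$. If no two indices share a block, the top-degree part of the equation in Case 5 of §6 gives $d_m\le3$, which is the same bound.

Let $\beta_m$ count the occurring splits that separate $m$ from the other two indices of $\mathcal F$. By (13),
$$d_m\ge\deg\phi_m-|B\setminus\mathcal F|+\beta_m.$$
Together with (19), this yields
$$\big|(B\cap\mathcal F)\setminus\{0\}\big|+\beta_m\le3\,|B\cap\mathcal F|.\tag{20}$$

### Step 5. No split occurs

Suppose a two-element split occurs, with its elements in blocks $B$ and $B'$. By (i), at most one index lies outside $B\cup B'$. By Step 1, every two-element set formed from an element of $B$ and an element of $B'$ occurs.

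*Suppose $B=B'$.* If $B$ contains every index, (20) gives $2+(r-1)\le9$. Otherwise take a face containing the outside index, and take $m\in B\setminus\{0\}$. Then (20) gives $1+(r-2)\le6$. Both inequalities contradict $r\ge9$.

*Suppose $B\ne B'$.* We may assume $|B'|\ge5$.

If $0\notin B$, take the face $\{0,m,k\}$ with $m\in B$ and $k\in B'\setminus\{0\}$. Then (20) gives $1+(|B'|-2)\le3$, which is false.

If $0\in B$, take $\{0,j,k\}$ with $j,k\in B'$. The choices $m=0$ and $m=j$ give $|B'|\le5$ and $|B|\le4$. So $|B|=4$, and there is an outside index $o$. The face $\{0,j,o\}$ with $m=j$ now gives $1+3\le3$, which is false.

### Step 6. Identification

There are no splits, so by Step 2 the sum $\deg M_{ij}+\deg M_{km}$ is the same for the three pairings of any four indices. Hence either all blocks are singletons, or one block $B$ omits at most one index.

In the first case, (5) gives distinct $t_i$ such that $u_{ij}$ has the top form of $(t_i-t_j)\psi(|n|)$, where $\psi$ is proportional to $\phi_0$. By (3), all the top forms are those of (10).

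In the second case, form (9) using the roots from Step 2, with $\psi=\phi_o$. By (13), the top form of $E_{k;ij}$ is a constant $c_{k;ij}$ times that of $\delta_{ij}s_k^0$. The three top forms around a triangle are pairwise non-proportional, so their linear relation is unique. Thus $c_{k;ij}$ depends only on $k$. By (18), it is the same for all $k\in B$. Absorb these constants into $\phi$ and $\psi$.

In both cases, the system and the model have the same top forms. Apart from $\Theta$, they also have the same linear factors up to integer shifts. For $r\ge4$, the conditions in Lemma 2 concern only degrees and leading coefficients. So the comparison in Step 4 shows that the model is additive.

If the system has product type, then $\Theta=1$ and no integer shifts were needed. The system equals the model, and Lemma 3 proves statement 1.

In general, we first shift parameters by integers so that the model has no unwanted zeros or poles on $\mathbb N^r$:

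* In (9), increase $\alpha_1,\dots,\alpha_r$ and the corresponding roots by a large integer, and decrease $\alpha_0$ accordingly.
* In (10), move the root of $\psi$, if there is one, far to the left.

By Proposition 1 and Lemma 3, the model now defines a system in the scheme. Let $\tau^0$ be its determinant.

The quotient $\tau/\tau^0$ consists of $\Theta$, classes of multiplicity zero, and a factor $e^Q$. The polynomial $Q$ is affine, because the top forms agree. Hence each $h_k/h_k^0$ is a rational function. Its shift quotients are regular and nonzero on $\mathbb N^r$, so it is too. This proves statement 2. Sharpness was proved in §3. ∎
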